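# Principal components from functional snippets: minimax rates of convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** In many longitudinal studies each subject is followed over only a fraction $\delta$ of the time domain, so the covariance function is seen only near its diagonal. We determine the minimax rate for estimating the principal component functions of a rank-$R$ process from such data. The rate is sharp jointly in $\delta$, the number of subjects $N$ and the number of noisy measurements per subject $M$. The lower bound holds on every open set of rank-$R$ models and for every design. When the Wronskian of the eigenfunctions does not vanish, it is attained by an explicit estimator that passes a penalized spline fit through the Frenet equations. The estimator needs no knowledge of the design distribution. For generic models, consistent estimation is possible if and only if $N\to\infty$ and $NM^2\delta^{4(R-1)}\to\infty$.

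## 1. Introduction and overview of the main result

Functional principal component analysis (FPCA) describes a sample of curves through the leading eigenfunctions of their covariance function. In longitudinal studies each curve is measured with noise at a few times, and the eigenfunctions must be learned by pooling subjects. One can smooth the covariance function and diagonalize it [2, 6, 18], or fit a reduced-rank model with spline components [10, 14].

The theory of both approaches is well developed. For $N$ subjects and $p$-smooth eigenfunctions, He, Huang and He [7] showed that a suitably tuned local minimizer of a penalized spline criterion attains the optimal squared error $N^{-2p/(2p+1)}$ in the rank-$R$ model. Zhou, Wei and Yao [20] treated eigenfunctions of diverging index, and Yan and Yao [17] found their minimax rates from sparse to dense designs. In all these works, the visits of one subject may fall anywhere in the domain.

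Many studies instead recruit subjects at different ages and follow each for a short time. The bone density data that motivated the reduced-rank model [10] are an example. If the follow-up is a fraction $\delta$ of the domain, the observations are called *functional snippets*, and they carry direct information on the covariance only at lags up to $\delta$. Smoothing cannot fill in the rest, but a rank constraint can.

Descary and Panaretos [4] proved identifiability under finite rank and analyticity. Zhang and Chen [19] aligned low-rank factors across overlapping windows and obtained error bounds on a common grid. Other routes use linear predictability [3], analytic basis expansions [13] or canonical completion [16]. These analyses hold $\delta$ fixed and leave the following questions open.

- How long must subjects be followed before $R$ principal components can be estimated at all?
- What is the optimal rate, and what does a short follow-up cost?
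- Can frequent visits make up for a short follow-up?

We answer these questions for every fixed $R\ge2$. Let $M\geq 2$ be the number of visits per subject, and put
$$
d=R-1,\qquad \kappa=1+\frac1{M\delta^{2d}},\qquad
\rho^2=1\wedge\Big\{\frac{\kappa^2}{N}+\Big(\frac{\kappa}{NM}\Big)^{2p/(2p+1)}\Big\}. \tag{1.1}
$$
Suppose that $p\ge R$ and that the Wronskian of the eigenfunctions does not vanish. Our main result is that the minimax mean squared error is of order $\rho^2$, for each eigenfunction and for the entire covariance function. The constants do not depend on $N$, $M$ or $\delta$, and no relation among these three is assumed. Informally, the weakest component visible in a window of length $\delta$ has variance of order $\delta^{2d}$, so $M\delta^{2d}$ is its signal-to-noise ratio within one subject.

**Table 1.** The five scenarios contained in (1.1).

| Scenario | Visits | Range | Minimax squared error |
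|---|---|---|---|
| I.1 | $M\le\delta^{-2d}$ | $NM^2\lesssim\delta^{-4d}$ | $1$ |
| I.2 | $M\le\delta^{-2d}$ | $\delta^{-4d}\lesssim NM^2\lesssim\delta^{-4d(p+1)}$ | $(NM^2\delta^{4d})^{-1}$ |
| I.3 | $M\le\delta^{-2d}$ | $NM^2\gtrsim\delta^{-4d(p+1)}$ | $(NM^2\delta^{2d})^{-2p/(2p+1)}$ |
| II.1 | $M\ge\delta^{-2d}$ | $M\lesssim N^{1/(2p)}$ | $(NM)^{-2p/(2p+1)}$ |
| II.2 | $M\ge\delta^{-2d}$ | $M\gtrsim N^{1/(2p)}$ | $N^{-1}$ |

We discuss the table in two groups.

**I. Few visits.** Here only the number of within-subject pairs matters. In Scenario I.1 no estimator is consistent, even though the model is identifiable. For bounded $M$, two components require $N\gg\delta^{-4}$, three require $N\gg\delta^{-8}$, and so on. The price is paid even by the first eigenfunction. In Scenario I.2 the error comes from extrapolation away from the diagonal, and further smoothness does not reduce it. In Scenario I.3 the usual nonparametric exponent returns, with the number of pairs discounted by $\delta^{2d}$.

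**II. Many visits.** Once $M\gtrsim\delta^{-2d}$, snippets give the same rate as $M$ visits spread over the whole domain. The optimal rate of [7] is the case $\delta=1$ with $M$ bounded.

Formula (1.1) has the same two-term shape as the rate in [17]. There the amplifying factor comes from a small eigenvalue, whereas here the eigenvalues are fixed and it comes from the design.

Our proof views a rank-$R$ covariance function as a curve in $\mathbb R^R$. Snippets reveal the curvatures of this curve, and the classical Frenet equations rebuild the curve from them. Several other ideas are borrowed. The pilot fit is a weighted version of the tensor product smoothing spline of [2]. Comparing optimal linear weights with inverse-probability weights is a device from [8, 12]. One lower bound bends the curve, as Javanmard and Montanari [11] bend a point configuration in sensor localization. The final selection among subsamples is the robust median described in [9].

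Section 2 gives the model and the estimator, and Section 3 states the main results. Section 4 studies the pilot fit. Sections 5 and 6 prove the upper and lower bounds. Section 7 extends the consistency threshold to generic models, and Section 8 lists open problems.

**Notations.** We write $\|\cdot\|$ for $L_2$ norms, $|\cdot|$ for Euclidean and Frobenius norms, and $H^p$ for the Sobolev space on $[0,1]$. Constants in $\lesssim$ and $\asymp$ depend only on $R$, $p$ and the fixed constants of the model. Rows and columns of $R\times R$ matrices are indexed by $0,\dots,d$, and $e_j$ is a standard basis vector. We set
$$
\operatorname{dist}(\psi,\psi')=\|\psi-\psi'\|\wedge\|\psi+\psi'\|,\qquad
\Gamma[\phi,\chi]=\iint\Gamma(u,v)\phi(u)\chi(v)\,du\,dv .
$$

## 2. Penalized spline estimation for FPCA from snippets

### 2.1. Functional principal components

Let $x$ be a zero-mean random function on $[0,1]$ with covariance function $\mathcal K$, eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ and orthonormal eigenfunctions $\psi_r$. For a curve $f:[0,1]\to\mathbb R^R$, write
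$$
\mathcal K_f(u,v)=f(u)^\top f(v),\qquad F_f=(f,f',\dots,f^{(d)}).
$$
A rank-$R$ covariance function equals $\mathcal K_f$ with $f=(\lambda_r^{1/2}\psi_r)_{r\le R}$. Multiplying $f$ by an orthogonal matrix leaves $\mathcal K_f$ unchanged. The *Wronskian* of $f$ is $\det F_f$.

**Condition 1.** For an integer $p\ge R$, there is a curve $f$ with $\|f\|_{H^p}\le L$ and $\sup|\mathcal K-\mathcal K_f|\le\omega$. Moreover, $\lambda_r-\lambda_{r+1}\ge\gamma>0$ for $r\le R$.

**Condition 2.** The smallest singular value of $F_f(u)$ is at least $w>0$ for all $u$.

The rank-$R$ model is the case $\omega=0$. Condition 2 says, quantitatively, that no nonzero combination of the components has a zero of multiplicity $R$. It holds when the components span the solutions of a regular linear differential equation of order $R$, as the usual polynomial and trigonometric systems do. It is stable under small $H^p$ perturbations, so no analyticity is involved.

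### 2.2. Sparsely observed functional snippets

We observe $y_{nj}=x_n(u_{nj})+\epsilon_{nj}$ for $n\le N$ and $j\le M$, where $x_1,\dots,x_N$ are independent copies of $x$. The design is independent of the curves and the errors, and $0<\delta\le1$.

**Condition 3.** The designs of the subjects are i.i.d. Subject $n$ has a random probability density $\pi_n$, supported in a subinterval of $[0,1]$ of length at most $\delta$. Given $\pi_n$, its visit times are i.i.d. from $\pi_n$. For some $c_0\in(0,1]$ and every interval $J\subset[0,1]$ of length $c_0\delta$,
$$
\mathbb P(\pi_n\ge c_0/\delta\text{ on }J)\ge c_0\delta .
$$

The densities $\pi_n$ and their supports are not observed, and no smoothness is required of them. The design of [7] corresponds to $\delta=1$. Another example has uniform visits in $[s_n,s_n+\delta]\cap[0,1]$, with $s_n$ uniform on $[-\delta/2,1-\delta/2]$. This is a version of the extended-domain design of [19].

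**Condition 4.** We have $\mathbb E\|x\|_{H^R}^4\le L^4$. The errors are independent of each other and of the curves, with mean zero and variance at most $\sigma^2$.

### 2.3. Local geometry and local smoothers

For a positive definite matrix $G$, let $U(G)$ be the upper triangular matrix with positive diagonal such that $U^\top U=G$. Let $\Omega(G)$ be the skew-symmetric matrix whose only nonzero entries are
$$
\Omega_{k,k-1}=-\Omega_{k-1,k}=U_{kk}/U_{k-1,k-1},\qquad 1\le k\le d .
$$
Both maps are smooth. We need the Frenet equations in the following form.

**Lemma 2.1.** *Let $g$ be a $C^R$ curve on an interval where $F_g$ is invertible. Put $G=F_g^\top F_g$ and $U=U(G)$. Then $Q=F_gU^{-1}$ is orthogonal and $Q'=Q\,\Omega(G)$. If the interval is $[0,1]$, then*
$$
g(u)=\int_0^1Q(v)U(v)\,m(u,v)\,dv,\qquad m(u,v)=e_0+(v-1\{v>u\})e_1 . \tag{2.1}
$$

*Proof.* Clearly $Q^\top Q=I$, so $Q^\top Q'=Q^\top F_g'U^{-1}-U'U^{-1}$ is skew-symmetric. The matrix $U'U^{-1}$ is upper triangular. For $1\le k\le d$, column $k-1$ of $Q^\top F_g'$ is column $k$ of $U$. Hence the only nonzero entries of $Q^\top Q'$ below the diagonal are $U_{kk}/U_{k-1,k-1}$, in position $(k,k-1)$. Formula (2.1) is the identity $g(u)=\int_0^1\{g(v)+(v-1\{v>u\})g'(v)\}\,dv$. ∎

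For $0<h\le1$, cover $[0,1]$ by boundedly overlapping subintervals with lengths in $[h/2,h]$. Project a function onto the polynomials of degree less than $p$ on each subinterval, and combine the projections by a smooth partition of unity at scale $h$. This defines a smoother
$$
S_hg(u)=\int k_h(u,v)g(v)\,dv
$$
that reproduces polynomials of degree less than $p$. Its kernel vanishes for $|u-v|>h$ and satisfies $|\partial_u^jk_h|\lesssim h^{-j-1}$ for $j\le R$. Subtracting the Taylor polynomial of $g$ at $u$ gives the standard bounds
$$
\|S_hg-g\|\lesssim h^p\|g\|_{H^p},\qquad
\|S_hg\|_{H^R}\lesssim\|g\|_{H^R},\qquad
\max_{j\le d}\|(S_hg-g)^{(j)}\|_\infty\lesssim h^{1/2}\|g\|_{H^R}. \tag{2.2}
$$

Set $\ell=c_1\delta$ with $c_1\le c_0/4$. From now until the end of Section 5, let $g=S_\ell f$ and $G=F_g^\top F_g$. By (2.2), we can fix $c_1$ small and $C_1$ large so that $w^2I/4\preceq G(u)\preceq C_1I$ under Conditions 1 and 2. Then $G(u)$ stays a fixed distance inside the compact convex set
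$$
\mathbb G=\{A=A^\top:\ w^2I/8\preceq A\preceq2C_1I\}.
$$
With $\phi_{j,u}=\partial_u^jk_\ell(u,\cdot)$, we have exactly
$$
G_{jk}(u)=\mathcal K_f[\phi_{j,u},\phi_{k,u}]. \tag{2.3}
$$
Thus $G$ depends linearly on the covariance near the diagonal. By Lemma 2.1, it determines the whole curve $g$ up to an orthogonal matrix.

### 2.4. The estimator

Put $\eta=\kappa/\sqrt N$. If $\eta>1$, the procedure returns zero. Otherwise it takes three steps.

*Step 1: the pilot spline.* Let $H=H^R$, and let $z_u\in H$ represent evaluation at $u$. Put $V_n=[\langle z_{u_{nj}},z_{u_{nk}}\rangle_H]_{j,k}+I$. Consider arrays $W=(W_{njk})_{j\ne k}$, viewed as lists of matrices $W_n$ with zero diagonal. Define a linear map $\mathcal A$ into $H\otimes H$ and a positive definite matrix $\mathcal V$ by
$$
\mathcal AW=\sum_{n}\sum_{j\ne k}W_{njk}\,z_{u_{nj}}\otimes z_{u_{nk}},\qquad
W^\top\mathcal VW=\sum_n|W_n|_n^2,\qquad |W_n|_n^2=\operatorname{tr}(W_n^\top V_nW_nV_n).
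$$
The adjoint $\mathcal A^*$ evaluates a function at the observed pairs of times. With $Z_{njk}=y_{nj}y_{nk}$, the pilot is
$$
\tilde{\mathcal K}=\operatorname*{arg\,min}_{\Gamma\in H\otimes H}\Big\{(Z-\mathcal A^*\Gamma)^\top\mathcal V^{-1}(Z-\mathcal A^*\Gamma)+\|\Gamma\|_{H\otimes H}^2\Big\}
=\mathcal A(\mathcal A^*\mathcal A+\mathcal V)^{-1}Z. \tag{2.4}
$$
It is symmetric, because the criterion is invariant under transposition. Its penalty parameter is fixed at one.

*Step 2: the coarse curve.* Let $\tilde G_{jk}(u)=\tilde{\mathcal K}[\phi_{j,u},\phi_{k,u}]$. Let $\Pi$ average a function over each of $\lceil1/\eta\rceil$ equal blocks of $[0,1]$, and put $\bar G=\Pi\tilde G$. Let $\hat G(u)$ be the Frobenius projection of $\bar G(u)$ onto $\mathbb G$. Set $\hat U=U(\hat G)$ and solve
$$
\hat Q'=\hat Q\,\Omega(\hat G),\qquad \hat Q(0)=I.
$$
The solution is a product of matrix exponentials. Define $\hat g$ by (2.1), with $\hat Q\hat U$ in place of $QU$.

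*Step 3: the fine detail.* Let
$$
h_*=\{\kappa/(NM)\}^{1/(2p+1)},\qquad h=\ell\wedge h_*,\qquad \chi_u=k_h(u,\cdot)-k_\ell(u,\cdot).
$$
With $\hat D_j(u)=\tilde{\mathcal K}[\phi_{j,u},\chi_u]$ for $0\le j\le d$, set
$$
\check f=\hat g+\hat Q\hat U^{-\top}\hat D .
$$
Let $\hat f$ be the projection of $\check f$ onto the $L_2$ ball of radius $L$. The procedure returns $\mathcal K_{\hat f}$.

To control the second moment of the error, we run the procedure on five disjoint subsamples of size $\lfloor N/5\rfloor$. Around each of the five outputs, take the smallest $L_2$ ball containing three of them. Let $\hat{\mathcal K}$ be the output whose ball is smallest, with $\hat{\mathcal K}=0$ if $N<5$. Let $\hat\psi_r$ be its $r$th eigenfunction. No step involves nonconvex optimization.

## 3. Main result: convergence rates

**Theorem 3.1 (upper bound).** *Let $R\ge2$. Under Conditions 1–4, for all $N\ge1$, $M\ge2$ and $0<\delta\le1$,*
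$$
\mathbb E\|\hat{\mathcal K}-\mathcal K\|^2+\sum_{r=1}^R\mathbb E\operatorname{dist}^2(\hat\psi_r,\psi_r)\lesssim\rho^2+\omega^2\delta^{-4d}.
$$

For the lower bound we use the *Gaussian model*, in which $x=\xi^\top f$ with $\xi\sim\mathcal N(0,I_R)$ and the errors are $\mathcal N(0,\sigma^2)$ with $\sigma>0$.

**Theorem 3.2 (lower bound).** *Let $R\ge2$, let $p\ge1$ be an integer, and let $\mathcal O$ be any nonempty open subset of $H^p([0,1];\mathbb R^R)$. Consider the Gaussian model with any fixed or random design, independent of the curves and errors, in which each subject has at most $M$ visits within an interval of length $\delta$. There is $c>0$, depending only on $\mathcal O$, $p$, $R$ and $\sigma$, such that for each $r\le R$,*
$$
\inf_{\hat\psi}\sup_{f\in\mathcal O}\mathbb E\operatorname{dist}^2(\hat\psi,\psi_r)\ge c\rho^2,\qquad
\inf_{\hat{\mathcal K}}\sup_{f\in\mathcal O}\mathbb E\|\hat{\mathcal K}-\mathcal K_f\|^2\ge c\rho^2 .
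$$

**Corollary 3.3.** *Let $\omega=0$, and suppose that some Gaussian model satisfies the inequalities involving $L$, $\gamma$ and $w$ strictly. For every design satisfying Condition 3, the minimax mean squared error under Conditions 1, 2 and 4 is of order $\rho^2$, both for $\mathcal K$ and for each of $\psi_1,\dots,\psi_R$.*

Indeed, the strict inequalities persist on an $H^p$ neighborhood, to which Theorem 3.2 applies.

**Remark 1.** Since the lower bound allows every design, no other placement of the visits improves on Condition 3. Numbers of visits between $M$ and a constant multiple of $M$ give the same rate, because the estimator can discard the extra visits.

**Remark 2.** Suppose the total number of measurements $NM$ is fixed. We have $\kappa\ge1$ and $M\kappa^2\ge4\delta^{-2d}$, and both bounds are attained in order when $M\asymp\delta^{-2d}$. This choice of $M$ is therefore rate optimal whenever the budget allows it. For $\delta=1$, two visits per subject suffice.

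We outline the proof of Theorem 3.1. At a single point, the error variance of $\tilde G$ is bounded only by $\eta^2/\delta$, which can be large even when $\eta$ is small. However, $g$ depends on $G$ only through integrals, and integrals of $\tilde G$ have mean squared error $O(\eta^2)$. Averaging over blocks of length $\eta$ makes both the smoothing bias and the nonlinear remainder of order $\eta$. This gives the term $\kappa^2/N$. Once the frame $Q$ is known, recovering $f-g$ is a one-dimensional smoothing problem, which gives the second term of (1.1).

We use the following perturbation bound [1, Lemma 4.3]. If $\mathcal K$ and $\mathcal K'$ are nonnegative definite and $\lambda_r$ is at least $\gamma$ away from the other eigenvalues of $\mathcal K$, then their $r$th eigenfunctions satisfy
$$
\operatorname{dist}(\psi_r',\psi_r)\le2\sqrt2\,\|\mathcal K'-\mathcal K\|/\gamma. \tag{3.1}
$$

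## 4. Behavior of the pilot estimator

For each linear functional, the pilot satisfies the error bound of an inverse-probability estimator that knows the design. To state this, define
$$
\nu(\phi)^2=\sup_{\|y\|_H\le1}\Big(\int\phi y\Big)^2+\frac\delta M\|\phi\|^2 .
$$

**Proposition 4.1.** *Assume Conditions 3 and 4. Let $(\phi_u)$ and $(\chi_u)$ be deterministic measurable families of functions that vanish outside $[u-c_0\delta/4,u+c_0\delta/4]$ and satisfy $\nu(\phi_u)\nu(\chi_u)\le\nu_0$. Put $\Delta(u)=(\tilde{\mathcal K}-\mathcal K)[\phi_u,\chi_u]$. Then, for every $u$ and every deterministic $a\in L_2$,*
$$
\mathbb E\Delta(u)^2\lesssim\frac{\nu_0^2}{N\delta},\qquad
\mathbb E\Big(\int a\Delta\Big)^2\lesssim\frac{\nu_0^2\|a\|^2}{N}.
$$

*Proof.* Divide $[0,1]$ into equal cells $I_l$ with length in $[c_0\delta/4,c_0\delta/2]$. We show that, for every finite signed measure $\alpha$,
$$
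\mathbb E\Big(\int\Delta\,d\alpha\Big)^2\lesssim\frac{\nu_0^2}{N\delta}\sum_l|\alpha|(I_l)^2. \tag{4.1}
$$
A point mass then gives the first claim. The choice $d\alpha=a\,du$ and the Cauchy–Schwarz inequality give the second.

*Reduction to a choice of weights.* Let $\theta\in H\otimes H$ represent the functional $\Gamma\mapsto\int\Gamma[\phi_u,\chi_u]\,d\alpha(u)$. By (2.4), $\langle\theta,\tilde{\mathcal K}\rangle=W^\top Z$, where $W=(\mathcal A^*\mathcal A+\mathcal V)^{-1}\mathcal A^*\theta$. These weights minimize
$$
\mathcal Q(W)=\|\mathcal AW-\theta\|_{H\otimes H}^2+\sum_n|W_n|_n^2 .
$$

Condition on the design. Then $\mathbb EZ=\mathcal A^*\mathcal K$, so the bias is $\langle\mathcal AW-\theta,\mathcal K\rangle$. Also $\|\mathcal K\|_{H\otimes H}\le\mathbb E\|x\|_H^2\le L^2$.

For the variance, let $\mathbf x$ and $\boldsymbol\epsilon$ be the signal and error vectors of subject $n$, and let $K_n=V_n-I$. The reproducing property gives $\mathbf x\mathbf x^\top\preceq\|x_n\|_H^2K_n$. Hence
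$$
\begin{aligned}
\mathbb E(\mathbf x^\top W_n\mathbf x)^2&\le L^4\operatorname{tr}(W_n^\top K_nW_nK_n),\\
\mathbb E(\mathbf x^\top W_n\boldsymbol\epsilon)^2&\le\sigma^2L^2\operatorname{tr}(W_n^\top K_nW_n),\\
\mathbb E(\boldsymbol\epsilon^\top W_n\boldsymbol\epsilon)^2&\le2\sigma^4|W_n|^2.
\end{aligned}
$$
The last line uses the zero diagonal, and the transposed cross term is treated like the second line. The four traces sum to $|W_n|_n^2$. Since subjects are independent, the conditional mean squared error is $\lesssim\mathcal Q(W)$. It is therefore $\lesssim\mathcal Q(W^\circ)$ for any other weights $W^\circ$, including weights that depend on the unobserved $\pi_n$.

*Comparison weights.* Choose an interval $J_l\subset[0,1]$ of length $c_0\delta$ that contains all points of $[0,1]$ within $c_0\delta/4$ of $I_l$. Let $\mathcal E_{nl}$ be the event that $\pi_n\ge c_0/\delta$ on $J_l$. Each point lies in at most eight of the $J_l$, and $\mathcal E_{nl}$ forces $\int_{J_l}\pi_n\ge c_0^2$. So for each $n$, at most $8/c_0^2$ of these events occur together.

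On $\mathcal E_{nl}$, define for $u\in I_l$ and $j\ne k$
$$
W_n(u)_{jk}=\frac{\phi_u(u_{nj})\,\chi_u(u_{nk})}{M(M-1)\,\pi_n(u_{nj})\,\pi_n(u_{nk})}.
$$
Then set
$$
W_n^\circ=\frac1N\sum_l\frac{1_{\mathcal E_{nl}}}{\mathbb P(\mathcal E_{nl})}\int_{I_l}W_n(u)\,d\alpha(u).
$$
The element $\mathcal AW^\circ$ is a sum of $N$ independent terms and has mean $\theta$. The $n$th term has norm at most $|W_n^\circ|_n$. Consequently,
$$
\mathbb E\mathcal Q(W^\circ)\le2\sum_n\mathbb E|W_n^\circ|_n^2. \tag{4.2}
$$

Put $\zeta_j=(z_{u_{nj}},e_j)\in H\oplus\mathbb R^M$. Then $|W_n(u)|_n$ is the norm of $\sum_{j\ne k}W_n(u)_{jk}\,\zeta_j\otimes\zeta_k$. This tensor is the average of $a_A\otimes b_{A^c}$ over subsets $A\subset\{1,\dots,M\}$ of size $\lfloor M/2\rfloor$, where
$$
a_A=\frac1{|A|}\sum_{j\in A}\frac{\phi_u(u_{nj})}{\pi_n(u_{nj})}\zeta_j,\qquad
b_{A^c}=\frac1{|A^c|}\sum_{k\notin A}\frac{\chi_u(u_{nk})}{\pi_n(u_{nk})}\zeta_k .
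$$
Given $\pi_n$, the two factors are independent. On $\mathcal E_{nl}$,
$$
\mathbb E(\|a_A\|^2\mid\pi_n)\le\Big\|\int\phi_u(v)z_v\,dv\Big\|_H^2+\frac{1+\sup_v\|z_v\|_H^2}{|A|}\int_{J_l}\frac{\phi_u^2}{\pi_n}\lesssim\nu(\phi_u)^2,
$$
and the same holds for $b_{A^c}$ with $\chi_u$. By convexity, $\mathbb E(|W_n(u)|_n^2\mid\pi_n)\lesssim\nu_0^2$ on $\mathcal E_{nl}$.

Minkowski's inequality and the bound on the number of simultaneous events now give
$$
\mathbb E|W_n^\circ|_n^2\lesssim\frac{\nu_0^2}{N^2}\sum_l\frac{|\alpha|(I_l)^2}{\mathbb P(\mathcal E_{nl})}.
$$
Since $\mathbb P(\mathcal E_{nl})\ge c_0\delta$, combining this with (4.2) proves (4.1). ∎

## 5. Proof of Theorem 3.1

We first study a single run of Steps 1–3. Put $\bar\eta=\eta+\omega\delta^{-2d}$. The loss is bounded, so we may assume $\bar\eta\le1$. Let $Q$ and $U$ be associated with $g=S_\ell f$ as in Lemma 2.1. After replacing $f$ by $Q(0)^\top f$, we have $Q(0)=I$.

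### 5.1. Integrals of the Gram matrix

By (2.2) and the kernel bounds, for $j\le d$,
$$
\nu(\phi_{j,u})^2\lesssim1+\frac{\delta}{M}\ell^{-2j-1}\lesssim\kappa,\qquad \int|\phi_{j,u}|\lesssim\delta^{-d}.
$$
Let $\Delta_{jk}(u)=(\tilde{\mathcal K}-\mathcal K)[\phi_{j,u},\phi_{k,u}]$. By (2.3),
$$
\bar G-G=\Pi\Delta+b,
$$
where $b$ is deterministic. Replacing $\mathcal K$ by $\mathcal K_f$ contributes $O(\omega\delta^{-2d})$ to $b$. Block averaging contributes $\|\Pi G-G\|\lesssim\eta\|G'\|\lesssim\eta$, by the Poincaré inequality and (2.2). Thus $\|b\|\lesssim\bar\eta$.

The operator $\Pi$ is an orthogonal projection, so Proposition 4.1 gives
$$
\mathbb E\Big|\int a\,(\bar G-G)\Big|^2\lesssim\bar\eta^2\|a\|^2 \tag{5.1}
$$
for every deterministic $a$. Applying that proposition to the normalized indicators of the at most $2/\eta$ blocks gives $\mathbb E\|\Pi\Delta\|^2\lesssim\eta$. Its pointwise bound gives $\mathbb E\|\Pi\Delta\|^2\lesssim\eta^2/\delta$. Hence
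$$
\mathbb E\|\bar G-G\|^2\lesssim\bar\eta\wedge(\bar\eta^2/\delta). \tag{5.2}
$$

**Lemma 5.1.** *Let $\Phi$ be a fixed smooth real function on the positive definite matrices, and let $a(u,v)$ be bounded and deterministic. Then*
$$
\mathbb E\Big\|\int_0^1a(\cdot,v)\{\Phi(\hat G(v))-\Phi(G(v))\}\,dv\Big\|\lesssim\bar\eta\,\sup|a| .
$$

*Proof.* At each $v$, the differential $d\Phi_G$ satisfies
$$
|\Phi(\hat G)-\Phi(G)-d\Phi_G(\bar G-G)|\lesssim|\bar G-G|^2 .
$$
If $|\bar G-G|$ is below a fixed constant, then $\hat G=\bar G$ and this is Taylor's formula. Otherwise it holds because the left side is $O(|\bar G-G|)$.

By (5.1), the integral of the linear term has second moment $\lesssim\bar\eta^2\sup|a|^2$ for each $u$. The integral of the remainder is $\lesssim\sup|a|\,\|\bar G-G\|^2$ uniformly in $u$, and (5.2) bounds its expectation. ∎

### 5.2. The frame and the coarse curve

Define
$$
T(u)=\int_0^uQ\{\Omega(\hat G)-\Omega(G)\}Q^\top .
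$$
Lemma 5.1, applied to each entry, gives $\mathbb E\|T\|\lesssim\bar\eta$. Also $|T'|\lesssim1$, because $\hat G$ and $G$ take values in $\mathbb G$.

The orthogonal matrix $\Lambda=\hat QQ^\top$ satisfies $\Lambda'=\Lambda T'$ and $\Lambda(0)=I$. Integration by parts gives
$$
\Lambda(u)-I=\Lambda(u)T(u)-\int_0^u\Lambda T'T .
$$
Therefore
$$
\mathbb E\|\hat Q-Q\|\lesssim\mathbb E\|T\|\lesssim\bar\eta. \tag{5.3}
$$

By (2.1),
$$
\hat g(u)-g(u)=\int_0^1(\hat Q-Q)\hat U\,m(u,v)\,dv+\int_0^1Q(\hat U-U)\,m(u,v)\,dv .
$$
Use (5.3) for the first integral and Lemma 5.1 for the second. This yields
$$
\mathbb E\|\hat g-g\|\lesssim\bar\eta. \tag{5.4}
$$

### 5.3. The fine detail

Let $D=F_g^\top(S_hf-g)$. Then $D_j(u)=\mathcal K_f[\phi_{j,u},\chi_u]$ and $S_hf=g+QU^{-\top}D$. Consequently,
$$
\check f-S_hf=(\hat g-g)+\hat Q\hat U^{-\top}(\hat D-D)+(\hat Q\hat U^{-\top}-QU^{-\top})D. \tag{5.5}
$$

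If $h=\ell$, then $\hat D=D=0$. Otherwise $h=h_*$. By (2.2) and the kernel bounds, $\nu(\chi_u)^2\lesssim\delta+\delta/(Mh)$ and $\int|\chi_u|\lesssim1$. The pointwise bound of Proposition 4.1 then gives
$$
\mathbb E\|\hat D-D\|^2\lesssim\frac\kappa N+\frac{\kappa}{NMh_*}+\omega^2\delta^{-2d}\lesssim\bar\eta^2+h_*^{2p}.
$$

For the last term of (5.5), note that $\|D\|_\infty\lesssim\delta^{1/2}$ by (2.2). By (5.2) and (5.3), its expected norm is
$$
\lesssim\delta^{1/2}\,\mathbb E\big(\|\hat Q-Q\|+\|\bar G-G\|\big)\lesssim\bar\eta .
$$
Finally, $\|S_hf-f\|\lesssim h_*^p$. Together with (5.4), these bounds show that $\mathbb E\|\check f-f\|\lesssim\bar\eta+h_*^p$.

Projection onto the ball does not increase the error, and $\|\mathcal K_{\hat f}-\mathcal K\|\le2L\|\hat f-f\|+\omega$. We conclude that
$$
\mathbb E\|\mathcal K_{\hat f}-\mathcal K\|\lesssim\bar\rho:=\rho+\omega\delta^{-2d}. \tag{5.6}
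$$

### 5.4. Completion of the proof

The case $N<5$ is trivial. For $N\ge5$, (5.6) holds for each of the five independent outputs, up to a change of constant.

Suppose three outputs lie within $t$ of $\mathcal K$. Then the selected ball has radius at most $2t$ and contains one of these three, so $\|\hat{\mathcal K}-\mathcal K\|\le3t$. Markov's inequality and independence give
$$
\mathbb P(\|\hat{\mathcal K}-\mathcal K\|>3t)\le10\,(C\bar\rho/t)^3 .
$$
Integrating over $t$ yields $\mathbb E\|\hat{\mathcal K}-\mathcal K\|^2\lesssim\bar\rho^2$. The bound for the eigenfunctions follows from (3.1). ∎

## 6. Proof of Theorem 3.2

In this section constants may depend on $\mathcal O$.

### 6.1. Preliminaries

Polynomials are dense in $H^p$. After a small perturbation, we can therefore fix a polynomial curve $f\in\mathcal O$ whose components are linearly independent and for which $\int ff^\top$ has distinct eigenvalues. All alternatives will lie in a small neighborhood of $f$.

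It suffices to prove the bound for $\psi_r$. An estimator of $\mathcal K_f$ can be projected onto the nonnegative definite kernels without increasing its error, and (3.1) then turns it into an estimator of $\psi_r$.

Let $\mathbf v$ be a unit eigenvector of $\int ff^\top$ for $\lambda_r$, so that $\psi_r=\lambda_r^{-1/2}\mathbf v^\top f$. For $\tilde f$ near $f$, the $r$th eigenfunction is $\beta(\tilde f)^\top\tilde f$. Here $\beta(\tilde f)$ is a smooth function of $\int\tilde f\tilde f^\top$, with $\beta(f)=\lambda_r^{-1/2}\mathbf v$.

The Wronskian of $f$ is a nonzero polynomial. On an interval where it does not vanish, let $q_0,\dots,q_d$ be the columns of the frame of $f$ from Lemma 2.1. If $\mathbf v^\top q_d$ vanished identically there, the Frenet equations would successively force $\mathbf v^\top q_{d-1},\dots,\mathbf v^\top q_0$ to vanish, which is impossible. So there is a compact interval $I\subset(0,1)$ of positive length on which the frame is smooth and $|\mathbf v^\top q_d|\gtrsim1$.

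The vector $q_k(t)$ is orthogonal to $f(t),\dots,f^{(k-1)}(t)$. Taylor's formula gives
$$
|q_k(t)^\top f(u)|\lesssim|u-t|^k,\qquad t\in I,\ u\in[0,1]. \tag{6.1}
$$

Fix the visit times of one subject. Let $Y$ and $\tilde Y$ be the matrices whose rows are the values of two curves at these times. The Kullback–Leibler divergence between the two laws of the observations satisfies
$$
\mathrm{KL}\le\frac{|Y-\tilde Y|^2}{2\sigma^2}\wedge\frac{|YY^\top-\tilde Y\tilde Y^\top|^2}{2\sigma^4}. \tag{6.2}
$$
The first bound follows by revealing $\xi$. For the second, the symmetrized divergence between centered normal laws is $\frac12\operatorname{tr}\{\Sigma^{-1}(\Sigma-\tilde\Sigma)\tilde\Sigma^{-1}(\Sigma-\tilde\Sigma)\}$, and here $\Sigma,\tilde\Sigma\succeq\sigma^2I$. Conditional divergences add over subjects, and for a random design we then average over the times.

We use Le Cam's two-point method [15, Chapter 2] in the following form. Suppose $f_\tau$ is a smooth path in $H^p$ with $f_0=f$, along which $\psi_r$ has a nonzero derivative at $\tau=0$. If the full data satisfy $\mathrm{KL}\lesssim K\tau^2$, then the minimax risk is $\gtrsim1\wedge K^{-1}$. This follows by taking $\tau$ to be a small multiple of $1\wedge K^{-1/2}$.

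### 6.2. Changing the law of the scores

Let $\mathbf v'$ be a unit eigenvector for another eigenvalue $\lambda'$, with eigenfunction $\psi'$. Put
$$
A_\tau=I+\tau(\mathbf v\mathbf v'^\top+\mathbf v'\mathbf v^\top),\qquad f_\tau=A_\tau f.
$$
The derivative of $\psi_r$ along this path has inner product $2(\lambda_r\lambda')^{1/2}/(\lambda_r-\lambda')\ne0$ with $\psi'$. The data depend on $\tau$ only through the vectors $A_\tau\xi_n$, so $\mathrm{KL}\lesssim N\tau^2$. The risk is therefore $\gtrsim1/N$.

### 6.3. Bending the curve

Let $a\ge0$ be a smooth bump function supported in $I$, and put
$$
B(t)=a(t)\{q_dq_{d-1}^\top-q_{d-1}q_d^\top\}(t).
$$
Since $\mathbf v^\top q_d\ne0$ on $I$, we can take the bump narrow enough that $\mathbf v^\top\int_0^1B\ne0$. Let $\Theta_\tau$ solve $\Theta_\tau'=\tau\Theta_\tau B$ with $\Theta_\tau(0)=I$. It is orthogonal, because $B$ is skew-symmetric. Set $f_\tau=\Theta_\tau f$.

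For $s<t$, the orthogonal matrix $P(s,t)=\Theta_\tau(s)^\top\Theta_\tau(t)$ satisfies $\partial_tP=\tau PB(t)$ and $\partial_sP=-\tau B(s)P$. Integrating these two equations in turn gives
$$
P(s,t)=I+\tau\int_s^tB+\tau^2\iint_{s<s'<t'<t}B(s')P(s',t')B(t')\,ds'\,dt' .
$$
By (6.1), for $t'\in[s,t]$,
$$
|f(s)^\top B(t')f(t)|\lesssim(t-s)^{2d-1},\qquad |B(t')f(s)|+|B(t')f(t)|\lesssim(t-s)^{d-1}.
$$
Since $\mathcal K_{f_\tau}(s,t)=f(s)^\top P(s,t)f(t)$, we obtain, for $|\tau|\le1$,
$$
|\mathcal K_{f_\tau}(s,t)-\mathcal K_f(s,t)|\lesssim|\tau|\,|t-s|^{2d}.
$$
The second bound in (6.2) now gives $\mathrm{KL}\lesssim NM^2\delta^{4d}\tau^2$.

The derivative of $\psi_r$ along this path is
$$
\dot\psi_r(u)=\dot\beta^\top f(u)+\lambda_r^{-1/2}\mathbf v^\top\Big(\int_0^uB\Big)f(u).
$$
The components of $f$ are linearly independent on every interval. If $\dot\psi_r$ were identically zero, its values to the left of $I$ would give $\dot\beta=0$. Its values to the right of $I$ would then give $\mathbf v^\top\int_0^1B=0$, a contradiction.

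The risk is therefore $\gtrsim1\wedge(NM^2\delta^{4d})^{-1}$. Together with Section 6.2, this proves the lower bound $1\wedge(\kappa^2/N)$.

### 6.4. Perturbations in the weakest direction

Take $h=\{\kappa/(NM)\}^{1/(2p+1)}$, and let $h_0\le1$ be a small constant fixed below. If $h>h_0\delta^{2d}$, then
$$
h^{2p}=\frac{\kappa}{NMh}\le\frac{\kappa^2}{h_0N},
$$
and the theorem is already proved. So assume $h\le h_0\delta^{2d}$.

Let $b\ne0$ be smooth, supported in $(0,1)$, and orthogonal to the polynomials of degree at most $p$. Choose $n_h\asymp1/h$ points $t_l\in I$ such that the functions $b_l(u)=h^pb\{(u-t_l)/h\}$ have disjoint supports in $I$. For $\theta\in\{0,1\}^{n_h}$, put
$$
f_\theta=f+\tau\sum_l\theta_lb_l\,q_d(t_l).
$$
Then $\|f_\theta-f\|_{H^p}\lesssim\tau$, so $f_\theta\in\mathcal O$ for a small constant $\tau$. Also $\|f_\theta-f\|_\infty\lesssim h^p\le\delta^d$.

Change $\theta_l$ from zero to one. For subject $n$, let $\mathbf b_{nl}=\tau(b_l(u_{nj}))_j$ and $\mathbf c=(q_d(t_l)^\top f_\theta(u_{nj}))_j$. The covariance matrix of the observations changes by
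$$
\mathbf b_{nl}\mathbf c^\top+\mathbf c\mathbf b_{nl}^\top+\mathbf b_{nl}\mathbf b_{nl}^\top.
$$
If $\mathbf b_{nl}\ne0$, all visits of this subject are within $2\delta$ of $t_l$. By (6.1), we then have $|\mathbf b_{nl}|^2+|\mathbf c|^2\lesssim M\delta^{2d}$. The two bounds in (6.2) combine to give
$$
\mathrm{KL}\lesssim|\mathbf b_{nl}|^2(1\wedge M\delta^{2d})\le2|\mathbf b_{nl}|^2/\kappa ,
$$
uniformly in the other coordinates of $\theta$.

Each visit meets at most one bump, so $\sum_{n,l}|\mathbf b_{nl}|^2\lesssim\tau^2NMh^{2p}$. The full-data divergence between neighbors, averaged over $l$, is thus
$$
\lesssim\tau^2NMh^{2p+1}/\kappa=\tau^2.
$$
Fix $\tau$ so that this average is at most $1/2$. Under the uniform prior on $\theta$, the error probability of any estimator of $\theta_l$ is at least one half of one minus the largest total variation distance between $l$-neighbors. By the inequalities of Pinsker and Jensen, every estimator of $\theta$ has expected Hamming error at least $n_h/4$.

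It remains to turn an estimator of $\psi_r$ into an estimator of $\theta$. The vanishing moments give $|\int fb_l|\lesssim h^{2p+2}$, while $\|b_l\|^2\asymp h^{2p+1}$. Hence the $r$th eigenfunction $\psi_r^\theta$ of $\mathcal K_{f_\theta}$ satisfies
$$
\frac{\langle\psi_r^\theta,b_l\rangle}{\|b_l\|^2}=\tau\theta_l\,\beta(f_\theta)^\top q_d(t_l)+O(h).
$$
For small $\tau$ we have $|\beta(f_\theta)^\top q_d(t_l)|\gtrsim1$. Now choose $h_0$ small relative to $\tau$. For some $c'>0$, the absolute value of the displayed coefficient is then at least $c'\tau$ when $\theta_l=1$, and at most $c'\tau/2$ when $\theta_l=0$.

Given $\hat\psi$, set $\hat\theta_l=1$ if $|\langle\hat\psi,b_l\rangle|>\frac34c'\tau\|b_l\|^2$, and $\hat\theta_l=0$ otherwise. Bessel's inequality, applied with either sign, gives
$$
\operatorname{dist}^2(\hat\psi,\psi_r^\theta)\ge(c'\tau/4)^2\,\|b_1\|^2\sum_l1\{\hat\theta_l\ne\theta_l\}.
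$$
The risk is therefore $\gtrsim h^{2p+1}n_h\asymp h^{2p}$, which completes the proof. ∎

## 7. Consistency for generic covariance functions

The threshold for consistency does not require Condition 2. Call a $C^R$ curve *generic* if its Wronskian has only simple zeros, or none.

Generic curves form an open dense subset of $C^R([0,1];\mathbb R^R)$. Openness is immediate. Density follows from Thom's jet transversality theorem [5, Chapter II], by which the smooth curves whose jets are transversal to finitely many given submanifolds are dense. Matrices of corank $k$ form a submanifold of codimension $k^2$. A transversal $F_f$ thus avoids corank two or more, and crosses corank one at simple zeros of its determinant.

**Theorem 7.1.** *Let $R\ge2$, and let $\mathcal F$ be a compact subset of $C^R$ consisting of generic curves. Assume Conditions 3 and 4, with $\mathcal K=\mathcal K_f$ for some $f\in\mathcal F$. If*
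$$
N\to\infty\qquad\text{and}\qquad NM^2\delta^{4(R-1)}\to\infty, \tag{7.1}
$$
*then there is an estimator with $\mathbb E\|\hat{\mathcal K}-\mathcal K\|^2\to0$ uniformly over the model. Conversely, if the model contains the Gaussian models indexed by a nonempty open subset of some $H^p$, then (7.1) is necessary for such an estimator to exist.*

For example, $\mathcal F$ may be any sufficiently small closed $H^{R+1}$ ball around a smooth generic curve. By (3.1), the eigenfunctions are also estimated consistently when the eigengaps are bounded below.

*Proof.* Condition (7.1) is equivalent to $\eta\to0$, so necessity follows from Theorem 3.2.

For sufficiency, write $G_f=F_f^\top F_f$. We first show that $G_f$ determines $\mathcal K_f$ on $\mathcal F$. Suppose $G_f=G_{\tilde f}$. The two Wronskians then have the same finite set of zeros. Between consecutive zeros, Lemma 2.1 shows that the two frames solve the same linear equation. Hence $\tilde f=Of$ there, for a constant orthogonal matrix $O$.

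Let $O_-$ and $O_+$ be the matrices on the two sides of an interior zero $u_0$. By continuity, $(O_--O_+)f^{(k)}(u_0)=0$ for all $k\le R$. Since the zero is simple,
$$
0\ne(\det F_f)'(u_0)=\det(f,\dots,f^{(d-1)},f^{(R)})(u_0).
$$
These vectors span $\mathbb R^R$, so $O_-=O_+$. Thus $\mathcal K_f=\mathcal K_{\tilde f}$. By compactness, $\|\mathcal K_f-\mathcal K_{\tilde f}\|\to0$ uniformly on $\mathcal F$ as $\|G_f-G_{\tilde f}\|\to0$.

Next we estimate $G_f$. Let $t=\eta^{1/(4d+4)}$, and form $\bar G$ as in Step 2, but with $p=R$, $\ell=tc_0\delta/4$ and $\lceil\eta^{-1/2}\rceil$ blocks. Now $\nu(\phi_{j,u})^2\lesssim\kappa t^{-2d-1}$. Proposition 4.1 and (2.2) give
$$
\mathbb E\|\bar G-G_f\|^2\lesssim\eta^{-1/2}\eta^2t^{-4d-2}+\eta+\ell\longrightarrow0,
$$
uniformly over the model.

Let $\hat f$ minimize $\|\bar G-G_{\tilde f}\|$ over $\tilde f\in\mathcal F$. Then $\|G_{\hat f}-G_f\|\le2\|\bar G-G_f\|$, so $\mathcal K_{\hat f}$ is uniformly consistent in probability. The loss is bounded, so it also converges in mean square. ∎

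## 8. Discussion

The cost of a short follow-up is governed by the single number $\kappa$. The proofs explain its two appearances in (1.1). A slow bending of the curve changes the covariance at lag $\delta$ by order $\delta^{2d}$, which produces $\kappa^2/N$. A rapid perturbation in the weakest local direction changes it by order $\delta^{d}$, which produces the nonparametric term.

Several problems remain. The sharp upper bound assumes $p\ge R$ and a nonvanishing Wronskian, neither of which is needed when $\delta=1$ [7]. When the Wronskian has simple zeros, we have the lower bound $\rho^2$ and the exact consistency threshold, but not the exact rate. We also do not claim that the term $\omega^2\delta^{-4d}$ is optimal.

As in [7], the rank is fixed and known, and the mean is zero. The estimator uses $p$, $\delta$ and the constants in the conditions, and it would be useful to choose these from the data. Finally, Condition 3 excludes designs whose coverage thins out at the ends of the domain. The lower bound applies to such designs, but their exact rate is open.

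## References

[1] Bosq, D. (2000). *Linear Processes in Function Spaces*. Springer.

[2] Cai, T. T. and Yuan, M. (2010). Nonparametric covariance function estimation for functional and longitudinal data. Technical report.

[3] Delaigle, A., Hall, P., Huang, W. and Kneip, A. (2021). Estimating the covariance of fragmented and other related types of functional data. *J. Amer. Statist. Assoc.* 116.

[4] Descary, M.-H. and Panaretos, V. M. (2019). Recovering covariance from functional fragments. *Biometrika* 106, 145–160.

[5] Golubitsky, M. and Guillemin, V. (1973). *Stable Mappings and Their Singularities*. Springer.

[6] Hall, P., Müller, H.-G. and Wang, J.-L. (2006). Properties of principal component methods for functional and longitudinal data analysis. *Ann. Statist.* 34, 1493–1517.

[7] He, S., Huang, J. Z. and He, K. (2024). Penalized spline estimation of principal components for sparse functional data: rates of convergence. arXiv:2402.05438.

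[8] Hirshberg, D. A. and Wager, S. (2021). Augmented minimax linear estimation. *Ann. Statist.* 49.

[9] Hsu, D. and Sabato, S. (2016). Loss minimization and parameter estimation with heavy tails. *J. Mach. Learn. Res.* 17.

[10] James, G. M., Hastie, T. J. and Sugar, C. A. (2000). Principal component models for sparse functional data. *Biometrika* 87, 587–602.

[11] Javanmard, A. and Montanari, A. (2013). Localization from incomplete noisy distance measurements. *Found. Comput. Math.* 13.

[12] Kallus, N. (2020). Generalized optimal matching methods for causal inference. *J. Mach. Learn. Res.* 21.

[13] Lin, Z., Wang, J.-L. and Zhong, Q. (2021). Basis expansions for functional snippets. *Biometrika* 108.

[14] Paul, D. and Peng, J. (2009). Consistency of restricted maximum likelihood estimators of principal components. *Ann. Statist.* 37.

[15] Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.

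[16] Waghmare, K. G. and Panaretos, V. M. (2022). The completion of covariance kernels. *Ann. Statist.* 50.

[17] Yan, S. and Yao, F. (2026). Functional principal component analysis: minimax optimality from sparse to dense designs and beyond. arXiv:2611.24228.

[18] Yao, F., Müller, H.-G. and Wang, J.-L. (2005). Functional data analysis for sparse longitudinal data. *J. Amer. Statist. Assoc.* 100, 577–590.

[19] Zhang, A. R. and Chen, K. Nonparametric covariance estimation for mixed longitudinal studies, with applications in midlife women's health. arXiv:1711.00101.

[20] Zhou, H., Wei, D. and Yao, F. Theory of functional principal component analysis for discretely observed data. arXiv:2209.08768.
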